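# A short proof of persistence for the long-range stacked contact process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lanchier and Zhang proved that the infection in the stacked contact process persists for all large interaction ranges whenever it persists in the mean-field model. We give a short proof, valid in every dimension. It rests on a computation at a single site, Hoeffding's inequality and the standard comparison with oriented percolation. We also give short proofs of their fixed-range results, including a new explicit extinction bound.

## 1. Introduction

Let $|\cdot|$ be the sup norm. For an integer $L\ge1$, put $N_x=\{y\in\mathbb Z^d:0<|y-x|\le L\}$ and $N=(2L+1)^d-1$. In the *stacked contact process* $\xi_t$, introduced in [CBA], each site is empty (0), holds a healthy host (1), or holds an infected host (2). Let $f_j(x,t)$ be the fraction of $N_x$ in state $j$ at time $t$, and let $f_+=f_1+f_2$. The transition rates at a site are

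$$
\begin{array}{lll}
0\to1:\ \lambda_1f_1,\qquad & 0\to2:\ \lambda_1f_2,\qquad & 1\to2:\ \lambda_2f_2,\\
1\to0:\ 1, & 2\to0:\ 1, & 2\to1:\ \delta,
\end{array}
$$

where $\lambda_1>0$ and $\lambda_2,\delta\ge0$. Throughout, $\xi_0\equiv2$. The infection *persists* if $\liminf_{t\to\infty}P(\xi_t(x)=2)>0$, and *dies out* if this probability tends to $0$.

**Theorem 1.** *Let $d\ge1$ and suppose that*

$$
\lambda_2(1-1/\lambda_1)>\delta. \tag{1}
$$

*There are $c>0$ and $L_0<\infty$ such that $P(\xi_t(x)=2)\ge c$ for all $L\ge L_0$, $t\ge0$ and $x\in\mathbb Z^d$. In particular, the infection persists for all large $L$.*

### Previous work

Persistence under (1) is Theorem 4 of Lanchier and Zhang [LZ]; we refer throughout to the arXiv version. Their proof is written for $d=1$. It introduces an auxiliary box process and brings the hosts to equilibrium by duality. It then grows the infection by comparison with a contact process, and repeatedly transports and recentres it at stopping times. It takes seven lemmas and imports four more, on long-range contact processes, from Durrett and Lanchier [DL].

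I know of no other proof. The later papers [FL] and [Ma] study related nearest-neighbour models. The case $\lambda_1=\lambda_2$ follows from the theorem of Bramson, Durrett and Swindle [BDS] that the critical value of the contact process tends to $1$ as $L\to\infty$. We do not use that theorem.

### What is new

The proof below uses no duality, branching process, hydrodynamic limit or monotonicity, and no result about the contact process. It treats all dimensions at once and gives a bound uniform in $L$ and $t$.

The idea is as follows. Freeze the densities of empty sites, hosts and infected hosts around a site at $1/\lambda_1$, $1-1/\lambda_1$ and a small number $a$. The site is then infected with probability about

$$
a\cdot\frac{1+\lambda_2(1-1/\lambda_1)}{1+\delta},
$$

and (1) says that this exceeds $a$. In the true process, lower bounds on the three densities in the recent past let us certify the state of a site from its own Poisson marks. These certificates are independent over sites, so the law of large numbers reproduces the lower bounds with room to spare.

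Section 3 proves the other three theorems of [LZ]. There the block construction for extinction is replaced by a one-paragraph proof of the stronger bound $P(\xi_t(x)=2)\le e^{(\lambda_2-\delta)t}$.

Several ingredients are classical. Comparison with oriented percolation is the method of Bramson and Durrett; see [D2]. Comparison with independently evolving sites is familiar from large-range threshold models [D1]. Compactly supported trigonometric subsolutions are standard in the study of spreading speeds [W].

### The two tools

**(H) Hoeffding's inequality** [H]. The average of $N$ independent indicators falls below its mean by more than $\gamma$ with probability at most $e^{-2\gamma^2N}$.

**(P) Oriented percolation** [D2, Theorem 4.1]. For every $M$ there is $\eta_M>0$ with the following property. Let each point of $\mathbb Z\times\mathbb Z_{\ge0}$ be good with probability at least $1-\eta_M$. Suppose that points at pairwise distance greater than $M$ have mutually independent states. Then for each $n$, with probability at least $1/2$, there are good points $(k_0,0),\dots,(k_n,n)$ with $k_n=0$ and $k_{i+1}-k_i\in\{0,1\}$.

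This is the usual survival statement read downwards from $(0,n)$. To see this, use the coordinates $(2k+n-i,\,n-i)$ for $(k,i)$, and declare all points below level $0$ good.

## 2. Proof of Theorem 1

We use the standard construction from Poisson processes attached to sites [D2, §2]. Each site carries four independent Poisson processes of *marks* on $\mathbb R$: deaths at rate $1$, recoveries at rate $\delta$, births at rate $\lambda_1$ and infections at rate $\lambda_2$. Their total rate is $\Lambda=1+\delta+\lambda_1+\lambda_2$. Each birth and infection has an independent label $U$, uniform on $(0,1)$. We call it an *$a$-birth* or *$a$-infection* if $U\le a$.

Set $\xi_t\equiv2$ for $t\le0$. A mark at site $y$ and time $t>0$ acts as follows.

- A death empties $y$. A recovery changes state 2 to state 1.
- If $y$ is empty, a birth makes it infected when $U\le f_2(y,t)$, and healthy when $f_2(y,t)<U\le f_+(y,t)$.
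- If $y$ is healthy, an infection makes it infected when $U\le f_2(y,t)$.

Since $y\notin N_y$, the densities $f_j(y,\cdot)$ almost surely do not jump at the marks of $y$. All constants chosen below are independent of $L$.

### Step 1. Certificates at one site

Condition (1) forces $\lambda_1>1$, and lets us fix

$$
0<\alpha<1/\lambda_1,\qquad 0<\beta<\beta'<1-1/\lambda_1,\qquad\text{with}\quad \lambda_1\alpha+\lambda_2\beta>1+\delta .
$$

Let $T$ be a positive integer, to be chosen shortly. For $a\in[0,1]$ we define three events that depend only on the marks at $y$. In each, "the last" refers to the interval $(t-T,t)$, and such a mark is required to exist.

- $E_{y,t}(a)$: among deaths and $(1-a)$-births, the last is a death.
- $O_{y,t}(a)$: among deaths and $a$-births, the last is a birth.
- $I_{y,t}(a)$: among deaths, recoveries, $a$-births and $a$-infections, the last is either a birth at a time $s$ at which $E_{y,s}(\alpha)$ holds, or an infection at a time $s$ at which $O_{y,s}(\beta)$ holds.

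The letters stand for empty, occupied and infected.

**Lemma 2.** *In the following statements all densities are taken at $y$.*

1. *If $t\ge T$ and $f_0\ge a$ during $[t-T,t]$, then $E_{y,t}(a)$ implies $\xi_{t-}(y)=0$.*
2. *If $f_+\ge a$ during $[t-T,t]$, then $O_{y,t}(a)$ implies $\xi_{t-}(y)\ne0$.*
3. *If $t\ge2T$, and $f_0\ge\alpha$, $f_+\ge\beta$ and $f_2\ge a$ during $[t-2T,t]$, then $I_{y,t}(a)$ implies $\xi_{t-}(y)=2$.*

*Proof.* In part 1, the death empties $y$. Later births have labels greater than $1-a\ge f_+$, so they have no effect.

In part 2, $y$ is occupied just after the $a$-birth, and no death follows. If that birth precedes time $0$, this holds by our convention $\xi\equiv2$.

In part 3, parts 1 and 2 show that the last mark is an $a$-birth at an empty site or an $a$-infection at an occupied site. Either leaves $y$ infected, and no death or recovery follows. ∎

Call $y$ *quiet at $t$* if it has no mark in $[t,t+1/T]$. A quiet site keeps the state $\xi_{t-}(y)$ throughout this interval. Let $p_E(a)$, $p_O(a)$ and $p_I(a)$ be the probabilities that the corresponding event holds and $y$ is quiet at $t$.

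To estimate them, read the marks backwards from $t$. In each case the relevant marks have total rate at least $1$, so one appears within time $T$ with probability at least $1-e^{-T}$. Its type is chosen in proportion to the rates, independently of its time, and the marks before it are fresh Poisson processes. Quietness is independent of all this. With $\theta=(1-e^{-T})e^{-\Lambda/T}$, we obtain

$$
p_E(a)\ge\frac{\theta}{1+\lambda_1(1-a)},\qquad
p_O(a)\ge\frac{\theta\lambda_1a}{1+\lambda_1a},\qquad
p_I(a)\ge\theta a\,\frac{\lambda_1p_E(\alpha)+\lambda_2p_O(\beta)}{1+\delta+(\lambda_1+\lambda_2)a}.
$$

Since $\theta\to1$ as $T\to\infty$, we can fix $T$ so that

$$
\frac{\theta}{1+\lambda_1(1-a)}>a\ \text{ on }[0,\alpha],\qquad
\frac{\theta\lambda_1}{1+\lambda_1\beta'}>1,\qquad
\frac{\theta(\lambda_1\alpha+\lambda_2\beta)}{1+\delta}>1 .
$$

Indeed, for $\theta=1$ the first inequality is $(1-a)(1-\lambda_1a)>0$, and the other two hold by the choice of $\alpha,\beta,\beta'$.

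The first two inequalities give $p_E(\alpha)\ge\alpha$ and $p_O(\beta)\ge\beta$. Hence there are an integer $m\ge1$ and numbers $r>1$ and $\varepsilon\in(0,1)$ such that

$$
p_E(a)\ge a+\frac{2\alpha}m\ \text{ on }[0,\alpha],\qquad
p_O(a)\ge ra\ \text{ on }[0,\beta'],\qquad
p_I(a)\ge ra\ \text{ on }[0,\varepsilon]. \tag{2}
$$

There are no empty sites initially, so at early times we need a substitute for $I$. Put $t_0=(m+2)T$, and let $Q_{y,t}$ be the event that $y$ has no mark in $(t-t_0,t)$. For $t<t_0$, this event implies $\xi_{t-}(y)=2$. Decrease $\varepsilon$ if necessary so that

$$
P(Q_{y,t}\text{ holds and }y\text{ is quiet at }t)=e^{-\Lambda(t_0+1/T)}\ge r\varepsilon. \tag{3}
$$

### Step 2. Two profiles

The gain $r>1$ in (2) is enough to pay for spatial averaging, a small error and a small shift.

**Lemma 3.** *There are $\gamma\in(0,\alpha/m]$ and compactly supported functions $\phi:\mathbb R^d\to[0,\beta']$ and $\psi:\mathbb R^d\to[0,\varepsilon]$, with $\psi(0)=\varepsilon$ and $\phi\ge\beta$ on the support of $\psi$, such that the following holds for all large $L$. For $g\in\{\phi,\psi\}$ and $k\in\mathbb Z$, put*

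$$
z_k=(k\lfloor\gamma L\rfloor,0,\dots,0),\qquad g_k(x)=g\big((x-z_k)/L\big).
$$

*Then*

$$
\frac rN\sum_{y\in N_x}g_k(y)-\gamma\ \ge\ g_{k'}(x)
\qquad\text{whenever }k'\in\{k,k+1\}\text{ and }g_{k'}(x)>0. \tag{4}
$$

*Proof.* Let $Kg(u)$ be the average of $g$ over $u+[-1,1]^d$. For $R\ge1$, let $w_R(u)=\prod_i\cos(u_i/R)$ on the cube $C_R=[-\pi R/2,\pi R/2]^d$, and let $w_R=0$ elsewhere. We have

$$
\frac12\int_{-1}^1\cos\frac{s+v}R\,dv=R\sin(1/R)\cos\frac sR .
$$

The cosine cut off outside $[-\pi/2,\pi/2]$ dominates the cosine on $[-3\pi/2,3\pi/2]$. Using this in each coordinate gives $Kw_R\ge(R\sin(1/R))^d\,w_R$ on $C_R$. Also $Kw_R>0$ on $C_R$, including its boundary. So $rKw_R>w_R$ on $C_R$ for all large $R$.

Fix such an $R$ and put $\psi=\varepsilon w_R$. Put $\phi=\beta'w_{R'}$, with $R'\ge R$ so large that $\phi\ge\beta$ on $C_R$.

For $g\in\{\phi,\psi\}$, the function $rKg-g$ has a positive minimum on the support of $g$, and $Kg$ is uniformly continuous. So for small enough $\gamma>0$,

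$$
rKg(u+v)\ge g(u)+2\gamma\qquad\text{for }u\in\operatorname{supp}g,\ |v|\le\gamma .
$$

Take $u=(x-z_{k'})/L$ and $v=(z_{k'}-z_k)/L$. Since $g$ is Lipschitz, the Riemann sum $N^{-1}\sum_{y\in N_x}g_k(y)$ equals $Kg(u+v)+O(1/L)$, uniformly in $x$ and $k$. This gives (4). ∎

### Step 3. Good blocks

Fix $\rho$ with $\operatorname{supp}\phi\subset[-\rho,\rho]^d$. Call the multiples of $1/T$ *grid times*. For $k\in\mathbb Z$ and $n\ge0$, the *block* $(k,n)$ is the set of pairs $(x,t)$, with $x\in\mathbb Z^d$ and $t$ a grid time, such that

$$
|x-z_k|\le(\rho+m)L,\qquad 2nT-t_0\le t\le2(n+1)T .
$$

Consider the $m+3$ certificates

$$
E_{y,t}(j\alpha/m)\quad(0\le j<m),\qquad O_{y,t}(\phi_k(y)),\qquad I_{y,t}(\psi_k(y)),\qquad Q_{y,t}.
$$

Call $(k,n)$ *good* if the following holds for each $(x,t)$ in the block and each of these certificates: the fraction of sites $y\in N_x$ that have the certificate and are quiet at $t$ is at least its expectation minus $\gamma$.

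Different sites have independent marks, and a block contains $O(L^d)$ pairs. By (H),

$$
P\big((k,n)\text{ is not good}\big)\le O(L^d)\,e^{-2\gamma^2N}\longrightarrow0\qquad(L\to\infty).
$$

Goodness depends only on marks within distance $(\rho+m+1)L$ of $z_k$, at times in $[2nT-2t_0,\,2(n+1)T+1]$. For large $L$, consecutive centres $z_k$ are at least $\gamma L/2$ apart. So there is an $M$, independent of $L$, such that blocks whose indices are more than $M$ apart use disjoint sets of marks. Thus **(P) applies to the good blocks for all large $L$.**

### Step 4. Good blocks propagate the profiles

Call $(k,n)$ *wet* if the bounds

$$
f_+(x,s)\ge\phi_k(x),\qquad f_2(x,s)\ge\psi_k(x)\qquad\text{for all }x\in\mathbb Z^d \tag{$*_k$}
$$

hold for all $s\in[2(n-1)T,\,2nT]$. Every $(k,0)$ is wet, because $\xi_s\equiv2$ for $s\le0$. The next lemma is deterministic.

**Lemma 4.** *If $(k,n)$ is wet and good, then $(k,n+1)$ and $(k+1,n+1)$ are wet.*

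*Proof.* **Empty sites.** Put $b=\max(0,\,2nT-t_0)$. We claim that for $j=0,\dots,m$,

$$
f_0(x,s)\ge j\alpha/m\qquad\text{if }\ |x-z_k|\le(\rho+m-j)L\ \text{ and }\ b+jT\le s\le2(n+1)T. \tag{5}
$$

This is trivial for $j=0$. Assume it for some $j<m$. Take $(x,s)$ in the range for $j+1$, and let $t$ be the last grid time with $t\le s$. Then $t\ge b+(j+1)T$, so Lemma 2(1) applies with $a=j\alpha/m$ at every $y\in N_x$. By goodness and (2),

$$
f_0(x,s)\ge p_E(j\alpha/m)-\gamma\ge(j+1)\alpha/m .
$$

This proves (5).

**Hosts and infected hosts.** Let $t\in[2nT,\,2(n+1)T)$ be a grid time such that $(*_k)$ holds during $[t-2T,t]$. We show that both $(*_k)$ and $(*_{k+1})$ hold during $[t,t+1/T]$. The lemma then follows by induction on $t$, starting from $t=2nT$.

First, the certificates at time $t$ are valid at every site $y$.

- By Lemma 2(2), $O_{y,t}(\phi_k(y))$ implies $\xi_{t-}(y)\ne0$.
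- If $t<t_0$, then $Q_{y,t}$ implies $\xi_{t-}(y)=2$.
- If $t\ge t_0$, then $I_{y,t}(\psi_k(y))$ implies $\xi_{t-}(y)=2$. Indeed, this event is impossible unless $\psi_k(y)>0$. In that case, during $[t-2T,t]$, we have $f_2\ge\psi_k(y)$ and $f_+\ge\phi_k(y)\ge\beta$ at $y$. We also have $f_0\ge\alpha$ by (5), since $t-2T\ge b+mT$. So Lemma 2(3) applies.

Now let $s\in[t,t+1/T]$ and $|x-z_k|\le(\rho+m)L$. Goodness, (2) and (3) give

$$
f_+(x,s)\ge\frac rN\sum_{y\in N_x}\phi_k(y)-\gamma,\qquad
f_2(x,s)\ge\frac rN\sum_{y\in N_x}\psi_k(y)-\gamma .
$$

For $k'\in\{k,k+1\}$, this range of $x$ contains the supports of $\phi_{k'}$ and $\psi_{k'}$. By (4), each bound in $(*_{k'})$ holds wherever its right side is positive. Elsewhere it is trivial. ∎

### Conclusion

By (P) and Lemma 4, for all large $L$ and every $n$, the point $(0,n)$ is wet with probability at least $1/2$. Given $t\ge0$, choose $n$ with $t\in[2(n-1)T,\,2nT]$. By translation invariance,

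$$
P(\xi_t(x)=2)=\mathbb E\,f_2(0,t)\ge\psi(0)/2=\varepsilon/2 .
$$

This proves Theorem 1. ∎

## 3. Fixed range

Now fix $d$ and $L$. Let $\lambda_c$ be the critical birth rate of the contact process with these neighbourhoods and death rate $1$. Started from all sites occupied, that process has positive limiting density if and only if its birth rate exceeds $\lambda_c$; for the critical case see [BG1, BG2]. Put

$$
\lambda_2^*(\lambda_1,\delta)=\inf\{\lambda_2\ge0:\text{the infection persists}\}.
$$

**Theorem 5.**

**(a)** *The infection dies out if $\max(\lambda_1,\lambda_2)\le(1+\delta)\lambda_c$. It persists if $\min(\lambda_1,\lambda_2)>(1+\delta)\lambda_c$.*

**(b)** *For all parameters, $P(\xi_t(x)=2)\le e^{(\lambda_2-\delta)t}$. Hence $\lambda_2^*\ge\delta$.*

**(c)** *There is $\lambda_1^*=\lambda_1^*(d,L)<\infty$ such that $\lambda_2^*(\lambda_1,\delta)<\infty$ for all $\lambda_1>\lambda_1^*$ and all $\delta\ge0$.*

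Parts (a) and (c) are Theorems 1 and 3 of [LZ], and our proofs condense their ideas.

Part (b) strengthens their Theorem 2, which asserts $\lambda_2^*>0$. That assertion needs $\delta>0$: if $\delta=0$, no healthy host ever appears, so $\lambda_2^*=0$ whenever $\lambda_1>\lambda_c$. By Theorem 1, $\delta$ is the best lower bound on $\lambda_2^*$ that is uniform in $\lambda_1$ and $L$.

For (a) and (b) we use the usual construction with arrows. Deaths and recoveries are as before. Each ordered pair of neighbours carries birth arrows at rate $\lambda_1/N$ and infection arrows at rate $\lambda_2/N$.

*Proof of (a).* Births act only on empty sites, and infections only on healthy ones. So we may use common arrows, at rate $\min(\lambda_1,\lambda_2)/N$, for both purposes, together with extra arrows of one kind at rate $|\lambda_1-\lambda_2|/N$.

A common arrow from an infected site always leaves its target infected. No site becomes infected without an arrow from an infected site. Hence the infected set lies between two contact processes with death rate $1+\delta$ and birth rates $\min(\lambda_1,\lambda_2)$ and $\max(\lambda_1,\lambda_2)$. ∎

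*Proof of (b).* Take the birth and infection arrows independent, and condition on the $\sigma$-field $\mathcal H$ generated by deaths and birth arrows. It determines the occupied sites. It also determines the ancestral line of each host back to time $0$, as in the multitype contact process [N]. Recoveries and infection arrows are independent of $\mathcal H$. Put

$$
q(t)=\sup_xP(\xi_t(x)=2\mid\mathcal H).
$$

If a host is infected at time $t$, there are two possibilities. Either its ancestral line carries no recovery, or the line is hit at some time $s$ by an infection arrow from an infected site and carries no recovery after $s$. Given $\mathcal H$, infection arrows hit the line at total rate $\lambda_2$, and the state of the source depends only on earlier marks. Counting such arrows in expectation gives

$$
q(t)\le e^{-\delta t}+\lambda_2\int_0^te^{-\delta(t-s)}q(s)\,ds .
$$

Gronwall's inequality, applied to $e^{\delta t}q(t)$, gives $q(t)\le e^{(\lambda_2-\delta)t}$. Now take expectations. ∎

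*Proof of (c).* Use the construction of Section 2, and identify $\mathbb Z$ with the first coordinate axis. Call a birth or infection *strong* if its label is at most $1/N$. One occupied neighbour suffices for a strong birth to act, and one infected neighbour suffices for a strong infection.

Let $\tau>0$. Consider the sites $k,k+1,k+2$ during $[n\tau,(n+1)\tau]$. Cut this interval into pieces at its midpoint and at the recoveries of the three sites. Call $(k,n)$ good if:

1. none of the three sites has a death;
2. site $k+2$ has a strong birth in the first half of the interval;
3. each piece contains strong infections at $k+1$, $k$ and $k+2$, in this order.

Suppose $(k,n)$ is good and $k,k+1$ are infected at time $n\tau$. By induction over the pieces, at least one of them is infected at the start of each piece, and both are infected just before its end. During the last piece, $k+2$ is occupied and so ends up infected. Thus all three sites are infected at time $(n+1)\tau$. Moreover, at every time in the interval, at least one of $k,k+1$ is infected.

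We apply (P) with $M=2$. Condition 1 fails with probability at most $3\tau$, and condition 2 with probability $e^{-\lambda_1\tau/(2N)}$. Choose $\tau$ and then $\lambda_1^*$ so that both are below $\eta_2/3$ for $\lambda_1>\lambda_1^*$. These choices do not involve $\delta$.

For any $\delta$, there are almost surely finitely many pieces, each of positive length, and they are independent of the infection marks. So condition 3 fails with probability below $\eta_2/3$ once $\lambda_2$ is large.

By (P), at any given time one of the sites $0,1$ is infected with probability at least $1/2$. Hence $P(\xi_t(x)=2)\ge1/4$ for all $t$. ∎

## References

[BDS] M. Bramson, R. Durrett and G. Swindle, Statistical mechanics of crabgrass, *Ann. Probab.* 17 (1989), 444–481.

[BG1] C. Bezuidenhout and G. Grimmett, The critical contact process dies out, *Ann. Probab.* 18 (1990), 1462–1482.

[BG2] C. Bezuidenhout and L. Gray, Critical attractive spin systems, *Ann. Probab.* 22 (1994), 1160–1194.

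[CBA] S. J. Court, R. A. Blythe and R. J. Allen, Parasites on parasites: coupled fluctuations in stacked contact processes, *Europhys. Lett.* 101 (2013), 50001.

[D1] R. Durrett, Multicolor particle systems with large threshold and range, *J. Theoret. Probab.* 5 (1992), 127–152.

[D2] R. Durrett, Ten lectures on particle systems, in *Lecture Notes in Math.* 1608, Springer (1995), 97–201.

[DL] R. Durrett and N. Lanchier, Coexistence in host–pathogen systems, *Stochastic Process. Appl.* 118 (2008), 1004–1021.

[FL] E. Foxall and N. Lanchier, Generalized stacked contact process with variable host fitness, arXiv:1511.01184.

[H] W. Hoeffding, Probability inequalities for sums of bounded random variables, *J. Amer. Statist. Assoc.* 58 (1963), 13–30.

[LZ] N. Lanchier and Y. Zhang, Some rigorous results for the stacked contact process, *ALEA Lat. Am. J. Probab. Math. Stat.* 13 (2016), 193–222; arXiv:1410.3842.

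[Ma] R. Ma, Complete convergence theorem for a two-level contact process, arXiv:1904.08401.

[N] C. Neuhauser, Ergodic theorems for the multitype contact process, *Probab. Theory Related Fields* 91 (1992), 467–506.

[W] H. F. Weinberger, Long-time behavior of a class of biological models, *SIAM J. Math. Anal.* 13 (1982), 353–396.
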